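# On Covering Numbers and the Schönheim Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**

The covering number $C(n,k,t)$ is the least number of $k$-subsets of an $n$-set needed to cover all $t$-subsets. We study it for fixed $k,t$ and large $n$. We show that Schönheim's lower bound is exact unless one of its rounding steps leaves no remainder and the next leaves a small positive one, where "small" depends only on $t$. Hence, for every $t$, the bound is exact for a proportion of all $n$ that tends to 1 as $k\to\infty$, and its error is always $O(n^{t-2})$. We also determine $C(n,k,3)$ for every $k$ and all large $n$, and $C(n,5,4)$ for all large even $n$.

## 1. Introduction

Let $C(n,k,t)$ denote the least number of $k$-subsets (*blocks*) of an $n$-set such that every $t$-subset lies in a block. Applegate, Rains and Sloane [1] expressed the size of the best banded asymmetric covering in terms of these numbers, and found several new values of $C(n,k,k-1)$ by computer. Here we fix $k>t\ge2$ and ask for the exact value when $n$ is large.

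The basic lower bound is Schönheim's [15]. Put $M_t=1$, and for $j=t-1,\dots,0$ let $M_j$ be the least integer for which the *remainder*
$$r_j=(k-j)M_j-(n-j)M_{j+1}\tag{1}$$
is nonnegative. Every $j$-set lies in at least $M_j$ blocks, so $C(n,k,t)\ge L$, where $L=M_0$.

Given $s\ge1$, run the same recursion with one extra rule: if $j\le t-2$ and $r_{j+1}=0$, then $r_j$ must be either $0$ or at least $s$. Let $L_s$ be the resulting value of $M_0$. Thus $L_1=L$. In Section 4 we show that for some $s$ depending only on $t$, and all large $n$,
$$L_2\le C(n,k,t)\le L_s. \tag{2}$$
The lower bound is essentially known (see [13]), and our contribution is the upper bound. Usually both sides equal $L$ (Corollaries 1 and 2). Sections 2 and 3 contain the construction.

Small remainders really do cause exceptions. In Section 5 we find all of them for $t=3$; see Table 1. Section 6 treats the numbers $C(n,k,k-1)$ of [1].

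**Table 1.** The cases in which $C(n,k,3)>L$ for large $n$, apart from $(r_2,r_1)=(0,1)$. Here $2m=nr_1+(k-1)r_0$. The excess is given in Theorem 2.

| $r_2$ | $r_1$ | $r_0$ | further condition |
|---|---|---|---|
| any | $0$ | $1$ | none |
| $0$ | $0$ | $2$ | none |
| $0$ | $0$, $2$ or $3$ | $\le4$ | $3\nmid m$ |
| $0$ | $3$ | $\le2$ | $m$ odd |

Rödl [14] proved that $C(n,k,t)\sim L$. Keevash [11], and later Glock, Kühn, Lo and Osthus [7], proved equality for large $n$ when all remainders vanish, which is the case of Steiner systems. Their methods give an error $O(n^{t-1})$ in general. Fort and Hedlund [5] found $C(n,3,2)$, and the case $t=2$ was settled for large $n$ in [3], [4]. For $t\ge3$, as far as we know, the only pair previously settled for all large $n$ is $(k,t)=(4,3)$ [9], [12]. The plan of prescribing the excess and then applying a decomposition theorem comes from [3], [4], and was used for packings of triples in [10].

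We do not obtain every value. For $t\ge4$ the classes of $n$ with a small remainder are in general left open. Also $n$ must be very large compared with $k$, so we say nothing about the small open cases in [1], or about asymmetric coverings, where $k$ grows with $n$ (see [6]).

### Notation

A *$j$-function* is an integer-valued function $f$ on the $j$-subsets of an $n$-set. Its *$i$-degrees* are the sums $\sum_{J\supseteq I}f(J)$ with $|I|=i\le j$. We write $\partial f$ for the function of $(j-1)$-degrees, so $\partial^{j-i}f$ is $(j-i)!$ times the function of $i$-degrees. The $j$-function $1_Y$ is $1$ on the subsets of $Y$ and $0$ elsewhere.

We call $f$ *$q$-divisible* if its $i$-degrees are divisible by $\binom{q-i}{j-i}$ for $0\le i\le j$. A *$q$-decomposition* is an expression $f=\sum 1_Y$ over a list of $q$-sets, with repetitions allowed. A real function $b\ge0$ is *$\beta$-sparse* if $\partial b\le\beta$ (if $b\le\beta$, when $j=0$).

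We use two known theorems.

**(W)** (Graver and Jurkat [8], Wilson [16].) If $q>j$ and $n\ge q+j$, every $q$-divisible $j$-function is an integer combination of the functions $1_Y$ with $|Y|=q$.

**(K)** (Keevash [11, Theorem 1.10], for multigraphs of full support.) Fix $q>j\ge1$ and $\omega>0$, and let $n$ be large. Suppose a $q$-divisible $j$-function equals $\sum_Y w(Y)1_Y$, summed over all $q$-sets, with real weights $\omega n^{j-q}\le w(Y)\le\omega^{-1}n^{j-q}$. Then it has a $q$-decomposition.

## 2. Reduction to an integer programming problem

Given a covering, let $d_j(J)$ be the number of blocks containing the $j$-set $J$. Then $\partial d_{j+1}=(k-j)d_j$, and $d_0$ is the number of blocks. Take any integers $M_t=1,M_{t-1},\dots,M_0$, define $r_j$ by (1), and write $d_j=M_j+e_j$. The equations become
$$\partial e_{j+1}=(k-j)e_j+r_j\qquad(0\le j<t).\tag{3}$$
For Schönheim's $M_j$, every covering gives a solution with all $e_j\ge0$. We show that solutions with $e_0$ bounded give coverings in return. The first lemma uses the method of local corrections of [2].

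**Lemma 1.** *For each $q$ there is $\gamma\in(0,1)$ with the following property. Fix $j<q$ and $\beta$, and let $n$ be large. Let $f=\lambda+a+b$ be a $q$-divisible $j$-function, where $\lambda\in[1,\beta]$ is a real constant, $|a|\le\gamma\lambda$, and $b$ is $\beta$-sparse. Then $f$ has a $q$-decomposition.*

**Proof.** The case $j=0$ is trivial. Otherwise fix a $j$-set $J$. Applying (W) to $q!\,1_J$ inside a $(q+j)$-set gives $1_J=\sum_Y\phi_J(Y)1_Y$, where $\sum_Y|\phi_J(Y)|$ is bounded in terms of $q$. Average over all permutations preserving $J$, and use the same pattern for every $J$. Then $\phi_J(Y)$ depends only on $i=|J\cap Y|$, and is $O(n^{i-q})$. For $Y\supseteq J$ it equals $1/\binom{n-j}{q-j}$.

Put $w=\sum_Jf(J)\phi_J$, so that $f=\sum_Y w(Y)1_Y$. By symmetry the constant $\lambda$ contributes $\lambda/\binom{n-j}{q-j}$ to $w(Y)$. There are $O(n^{j-i})$ sets $J$ with $|J\cap Y|=i$, so $a$ contributes $O(\gamma\lambda n^{j-q})$. This is at most half the first contribution if $\gamma$ is small.

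The values $b(J)$ with $J\subseteq Y$ contribute a nonnegative amount that is $O(\beta n^{j-q})$. For $i<j$, the values $b(J)$ with $|J\cap Y|=i$ have sum $O(\beta n^{j-1-i})$, and so contribute $O(\beta n^{j-1-q})$. Thus (K) applies. ∎

**Lemma 2.** *Suppose the $r_j$ are nonnegative and bounded, and (3) has a nonnegative integer solution with $e_0$ bounded. Then $C(n,k,t)\le M_0+e_0$ for large $n$.*

**Proof.** By (3) and induction on $j$, each $e_j$ is bounded and is $\beta$-sparse for some bounded $\beta$. The $i$-degrees of $1+e_t$ are $\binom{k-i}{t-i}(M_i+e_i)$, so this function is $k$-divisible. Lemma 1 decomposes it, and the decomposition is a covering with $M_0+e_0$ blocks. ∎

## 3. Nonnegative solutions

We solve (3) for $e_1,e_2,\dots$ in turn. When $r_j>0$, the right side is a positive constant plus a sparse function, and Lemma 1 will supply $e_{j+1}$. The difficulty is a run of zero remainders, which must be crossed in a single step.

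Fix $j<u\le t$. A *tower* on a $j$-function $\sigma$ is a sequence of $l$-functions $e_l$ ($j<l\le u$) with
$$\partial e_{j+1}=\sigma,\qquad \partial e_{l+1}=(k-l)e_l\quad(j<l<u).$$
Put $P_l=\prod_{i=j+1}^{l-1}(k-i)$. We call $\sigma$ *admissible* if
$$(l-i)!\ \text{ divides }\ P_l\,\partial^{j-i}\sigma\qquad(0\le i\le j<l\le u).\tag{4}$$
This says that, for each $i$, the $i$-degrees of $\sigma$ are divisible by a certain divisor of $t!$. For $u=j+1$ it says that $\sigma$ is $(j+1)$-divisible. A function that carries a tower is admissible, because $\partial^{l-i}e_l=P_l\,\partial^{j-i}\sigma$.

**Lemma 3.** *Suppose the integer functions $e_0,\dots,e_j$ satisfy the first $j$ equations of (3), and $r_l=0$ for $j<l<u$. Then $\sigma=(k-j)e_j+r_j$ is admissible. In particular, if $r_j>0$ and $e_0,\dots,e_j$ are nonnegative and bounded, and the remainders are bounded, then for large $n$ the next equation has a solution $e_{j+1}\ge0$.*

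**Proof.** With $d_i=M_i+e_i$ we have $\sigma=(k-j)d_j-(n-j)M_{j+1}$. The first term is admissible, since
$$P_l\,\partial^{j-i}\big((k-j)d_j\big)=(k-i)(k-i-1)\cdots(k-l+1)\,d_i$$
contains a product of $l-i$ consecutive integers. The constant $(n-j)M_{j+1}$ carries the tower $M_{j+1},\dots,M_u$, so it is admissible too. For the last assertion take $u=j+1$ and use Lemma 1 with $\lambda=r_j$ and $b=(k-j)e_j$. ∎

The next lemma cuts any function into small pieces that overlap very little and inherit its divisibility properties.

**Lemma 4.** *Given $j\ge0$, $N\ge1$ and $v_0\ge2j$, there is $\beta$ such that for large $n$ the following holds. Every $j$-function $f$ is congruent modulo $N$ to a sum $\sum f_Y$ over a list of sets $Y$, where $f_Y$ is supported on the subsets of $Y$, and*

*(a) $v_0\le|Y|\le\beta$, and each $j$-set lies in at most $\beta$ members of the list;*

*(b) for each $i\le j$, any divisor of $N$ that divides all $i$-degrees of $f$ also divides all $i$-degrees of every $f_Y$.*

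**Proof.** We use induction on $j$. For $j=0$ a single piece suffices. For $j\ge1$, let $a_i$ be the greatest common divisor of $N$ and the $i$-degrees of $f$. Note that $a_j\mid a_i$. Choose $v\ge v_0$ with $v\equiv j-1\pmod{j!N}$, and put $N'=j!\,v!\,N$.

The $i$-degrees of $\partial f$ are $j-i$ times those of $f$. By induction $\partial f\equiv\sum g_Y\pmod{N'}$, where the $i$-degrees of each $g_Y$ are divisible by $(j-i)a_i$. So $g_Y/a_j$ is $j$-divisible. Applying (W) inside $Y$ gives $g_Y=\partial f_Y$ with $a_j\mid f_Y$. These pieces satisfy (b). They satisfy (a) because every $j$-set contains a $(j-1)$-set.

Let $f'=(f-\sum f_Y)/a_j$. Then $j!\,v!$ divides $\partial f'$, so $f'$ is $v$-divisible. Put $\lambda=v!N/\gamma$, with $\gamma$ from Lemma 1 for $q=v$. Choose $f''\equiv f'\pmod{v!N}$ with values in $[\lambda,\lambda+v!N]$. It too is $v$-divisible, so Lemma 1 gives $f''=\sum 1_Y$ over a list of $v$-sets. Each $j$-set lies in at most $\lambda+v!N$ of them.

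Take the functions $a_j1_Y$ as the remaining pieces. For $i<j$ their nonzero $i$-degrees equal $a_j\binom{v-i}{j-i}$, which is divisible by $N$ by the choice of $v$. So they also satisfy (b). ∎

**Lemma 5.** *There is $s$, depending only on $t$, with the following property. Fix $k>t$ and $\beta$, and let $n$ be large. If $\sigma=\rho+b$ is admissible, where $\rho\in[s,\beta]$ is a constant and $b$ is $\beta$-sparse, then $\sigma$ carries a nonnegative tower.*

**Proof.** Apply Lemma 4 to $\sigma$ with $N=(t!)^2$ and $v_0=2t$, and call its constant $\beta_0$. Reduce the values of each $f_Y$ modulo $N$ so that $0\le f_Y<N$. By (b), each $f_Y$ is admissible.

We first build a signed tower on $f_Y$ inside $Y$, one level at a time, by (W). The first step is possible because $f_Y$ is $(j+1)$-divisible. Once $e_l$ has been found, we need $(k-l)e_l$ to be $(l+1)$-divisible, that is,
$$(l+1-i)!\ \text{ divides }\ (k-l)\,\partial^{l-i}e_l\qquad(i\le l).$$
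For $i\le j$ this is (4). For $i>j$ the right side is $(k-i)\cdots(k-l)e_i$, which contains a product of $l+1-i$ consecutive integers.

On a set of size at most $\beta_0$ the divisible functions form a lattice. By lifting a basis we may choose the solutions in (W) linearly. Each step then increases the maximum norm by at most a constant factor, and so $|e_l|\le c_1P_l$, where $c_1$ depends only on $t$.

Next, for any set $Y$ of size $y\ge u$, the function $c\,1_Y$ carries the tower
$$e_l=\frac{c\,P_l}{(y-j)(y-j-1)\cdots(y-l+1)}\,1_Y,\tag{5}$$
provided these values are integers. Choose a multiple $c$ of $\beta_0!\,N$ with $c\ge c_1\beta_0^t$. Adding the two towers shows that each $f_Y+c1_Y$ carries a nonnegative tower. Note that $c$ does not depend on $k$.

What remains is
$$\sigma-\sum_Y(f_Y+c1_Y)=t!\,f,$$
where $t!$ divides $f$, so that $f$ is $u$-divisible. By (a), $f=\rho/t!+a+b/t!$ with $|a|\le\beta_0(N+c)/t!$. Take $s\ge\beta_0(N+c)/\gamma$ for each of the finitely many pairs $j<u\le t$. Then Lemma 1 gives a $u$-decomposition $f=\sum1_U$. By (5), each $t!\,1_U$ carries a nonnegative tower. The sum of all these towers is the one required. ∎

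## 4. Values of $C(n,k,t)$ for large $n$

**Theorem 1.** *For every $t\ge2$ there is $s$ such that, for every $k>t$ and all $n\ge n_0(k)$,*
$$L_2\le C(n,k,t)\le L_s .$$

**Proof.** For the lower bound, use the $M_j$ that define $L_2$. We show by downward induction that $e_j\ge0$ in any covering. For a $j$-set $J$,
$$(k-j)d_j(J)-(n-j)M_{j+1}=\sum_x e_{j+1}(J\cup\{x\})\ge0 .$$
It is enough to show that this sum cannot equal $1$ when $r_{j+1}=0$. Suppose $e_{j+1}(J\cup\{x\})>0$. By (3), $e_{j+2}(J\cup\{x,y\})>0$ for some $y$, and then $e_{j+1}(J\cup\{y\})>0$ as well. So the sum is at least $2$.

For the upper bound, take $s$ from Lemma 5 and use the $M_j$ that define $L_s$. Their remainders are less than $s+k$. Let $j$ be the least index with $r_j>0$, or $j=t$ if there is none, and put $e_0=\dots=e_j=0$.

Suppose we have found nonnegative $e_0,\dots,e_j$, where $j<t$ and $r_j>0$. By (3) they are bounded and sparse. Let $u>j$ be least such that $r_u>0$ or $u=t$. If $u=j+1$, Lemma 3 gives $e_u$. Otherwise $r_{j+1}=0$, so $r_j\ge s$. Then $(k-j)e_j+r_j$ is admissible by Lemma 3, and Lemma 5 gives $e_{j+1},\dots,e_u$.

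Continuing, we solve (3) with $e_0=0$, and Lemma 2 completes the proof. ∎

From now on $M_j$ and $r_j$ are Schönheim's. Call $j\le t-2$ *critical* if $r_{j+1}=0$ and $0<r_j<s$.

**Corollary 1.** *Let $n$ be large. If no index is critical then $C(n,k,t)=L$. If $j$ is the largest critical index then $C(n,k,t)=L+O(n^j)$. In particular the error is always $O(n^{t-2})$.*

**Proof.** The recursions for $L$ and $L_s$ agree until they reach a critical index $j$. There they differ by $O(1)$, and at each index $i<j$ they differ by $O(n^{j-i})$. ∎

The exponent $t-2$ cannot be lowered. If $k=t+3$ and $n-t+1\equiv12\pmod{20}$, then $r_{t-1}=0$ and $r_{t-2}=1$, so $L_2-L$ has order $n^{t-2}$.

**Corollary 2.** *Fix $t$. The equality $C(n,k,t)=L$ holds for all large $n$ in a set of residue classes modulo $k(k-1)\cdots(k-t+1)$. The proportion of classes in this set tends to $1$ as $k\to\infty$.*

**Proof.** Put $Q_j=(k-j)\cdots(k-t+1)$ and $Q_t=1$. Downward induction using (1) shows the following. On a progression $n=n_1+Q_jy$, the remainders $r_j,\dots,r_{t-1}$ are constant, and $M_j$ is an integer polynomial in $y$ of degree $t-j$ with leading coefficient $Q_j^{t-j-1}$. So it suffices to show, for each $j$, that $r_j=0$ for a vanishing proportion of $n$.

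On a progression $n=n_1+Q_{j+1}y$, the condition $r_j=0$ reads $P(y)\equiv0\pmod{k-j}$, where $P$ is an integer polynomial of degree $d=t-j$. Modulo $k-j$ its leading coefficient is $c=\pm((d-1)!)^{d-1}$.

Suppose $d+1$ roots lie in an interval of length $H$. By Cramer's rule, $k-j$ divides $c$ times their Vandermonde determinant, so $k-j\le|c|H^{d(d+1)/2}$. This fails for $H=k^{1/t^2}$ when $k$ is large. Hence the proportion of roots is $O(k^{-1/t^2})$. ∎

## 5. Values of $C(n,k,3)$

**Theorem 2.** *Fix $k\ge4$ and let $n$ be large. If $(r_2,r_1)=(0,1)$, then $C(n,k,3)=\lceil n(M_1+1)/k\rceil$. In the cases of Table 1, $C(n,k,3)=L+1$, except that $C(n,5,3)=L+2$ for $n\equiv38,44,53,59\pmod{60}$. In all other cases $C(n,k,3)=L$.*

**Proof.** By Lemma 2 we must minimize $e_0$ in (3). Put $\tau=\sum_xe_1(x)=r_0+ke_0$.

*The case $r_2>0$.* If $r_1>0$, use Corollary 1. If $r_1=0$, then $(k-1)\tau$ is even by Lemma 3. For $\tau\ne1$, take $e_1=1$ on $\tau$ points, and let $e_2$ be a $(k-1)$-regular multigraph on them. Lemma 3 then gives $e_3$. The value $\tau=1$ is impossible, by the lower bound in Theorem 1.

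*Systems.* From now on $r_2=0$. Write $\kappa=k-2$ and $r=r_1$. A *system* is a nonnegative integer weighting $e_3$ of triples in which all 2-degrees are divisible by $\kappa$. Its *valencies* are the degrees of the multigraph $e_2=\partial e_3/\kappa$, and its *size* is the number of edges of $e_2$. We seek a system with valencies
$$\sigma(x)=r+(k-1)e_1(x).$$
If there is one for some $e_1\ge0$ with sum $\tau$, we call $\tau$ *feasible*. Its size is $m=(nr+(k-1)\tau)/2$, which agrees with Table 1 when $e_0=0$. By Lemma 3,
$$m\in\mathbb Z,\qquad 3\mid\kappa m,\qquad 2\mid\kappa\sigma(x).\tag{6}$$
A point is *heavy* if $e_1(x)>0$, and *light* otherwise. There are at most $\tau$ heavy points.

If $r=1$, Theorem 1 shows that $C(n,k,3)\ge\lceil n(M_1+1)/k\rceil$. In that case we replace $M_1$ by $M_1+1$ and recompute $M_0$, so that $r=k$. We may therefore assume $r\ne1$.

**Table 2.** Basic systems. Exponents denote repetitions.

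| | valencies | size | requires | triples and weights |
|---|---|---|---|---|
| A | $2^3$ | 3 | | one triple, weight $\kappa$ |
| B | $3^4$ | 6 | $2\mid\kappa$ | all triples on 4 points, weight $\kappa/2$ |
| C | $4^5$ | 10 | $3\mid\kappa$ | all triples on 5 points, weight $\kappa/3$ |
| D | $5^6$ | 15 | $2\mid\kappa$ | a $2$-$(6,3,2)$ design, weight $\kappa/2$ |
| E | $5^5,3$ | 14 | $6\mid\kappa$ | see below |
| F | $10,6^5$ | 20 | $\kappa=3$ | the sum of a $2$-$(6,3,2)$ design and the ten triples through one of its points |

System E has points $x,y,z,a,b,c$. In units of $\kappa/6$, the triples $xya,xyb,xyc$ have weight 4, the triples $zab,zac,zbc$ have weight 3, and the triples $xab,xac,xbc,yab,yac,ybc,abc$ have weight 1.

A list of nonnegative integers with sum $qh$ and maximum at most $h$ is the degree list of a family of $h$ sets of size $q$. So even valencies with sum divisible by 6, none exceeding a third of the sum, can be *finished with A*. Likewise, for even $k$, multiples of 3 with sum divisible by 12, none exceeding a quarter of the sum, can be *finished with B*. To *remove* a system means to subtract its valencies from those still required.

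*Obstructions.* Let $r\in\{0,2,3\}$. An edge at $x$ has multiplicity at most $\sigma(x)/2$. So a point of valency 2 lies in a single triple, of weight $\kappa$. A point of valency 3 has three neighbours and lies in three triples, each of weight $\kappa/2$. Two adjacent points of valency 3 determine the same 4-set in this way.

Subtract the corresponding copies of A (if $r=2$) or of B (if $r=3$). This leaves a system on the heavy points, possibly with negative weights when $r=3$.

If $\tau\le2$, the remaining system is empty. This excludes $\tau=1,2$ when $r=0$, and excludes odd $m$ when $r=3$.

If $\tau\le4$, the remaining system lies on four points $a,b,c,d$. Each triple contains exactly one of $ab$ and $cd$, so the total weight is a multiple of $\kappa$. The size is $3/\kappa$ times the total weight, and therefore $3\mid m$.

Thus $e_0\ge1$ in all the cases of Table 1. We now show that, for $k\ne5$, every $\tau\equiv r_0\pmod k$ not excluded by these obstructions is feasible. This includes $\tau=r_0+k$.

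*The case $r\ge4$.* Take a single heavy point, or none if $\tau=0$. If $3\nmid m$, remove one or two disjoint copies of C (for even $r$) or E (for odd $r$) on light points, to make the remaining size divisible by 3. These systems are available by (6). The number of odd valencies is now even. If $r$ is even, there are none. If $r$ is odd, divide those points into 4-sets and at most one 6-set, and remove copies of B and D. Finish with A.

*The case $r\in\{0,2,3\}$ and $3\mid m$.* Here $k=5$ is allowed.

- If $r=2$, put all of $\tau$ on one point and finish with A.
- If $r=0$ and $\tau\ge3$, then for odd $k$ take $e_1=1$ on $\tau$ points and finish with A. For even $k$, $\tau$ is even. If $\tau\ge6$, take $e_1=2$ on $\tau/2$ points and finish with A. If $\tau=4$, take $e_1=1$ on four points, remove B and finish with A. The case $\tau=0$ is trivial.
- If $r=3$, then $k$ is even. For even $m$, put all of $\tau$ on one point and finish with B. For odd $m$ and $\tau\ge3$, take $e_1=(1,1,\tau-2)$. The three heavy valencies are congruent to $k+2$ modulo 3. Remove $a$ copies of A on these points, where $a\in\{1,3,5\}$ and $2a\equiv k+2\pmod3$. There is room for them, since $k\ge6$ and $a=1$ when $k=6$. Finish with B.

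*The case $r\in\{0,2,3\}$, $3\nmid m$ and $k\ne5$.* Here $\tau\ge5$, and (6) gives $k\equiv2\pmod3$.

- Let $r=2$. For odd $k$ (so $k\ge11$), take five heavy points and remove one or two copies of C. For even $k$, $\tau$ is even, and we take $e_1=(1^5,\tau-5)$. The six heavy valencies are odd and at least 9. Remove E if $m\equiv2\pmod3$, and both C and D otherwise. Finish with A.
- Let $r=0$. Copies of A on three new points increase $\tau$ by 3 for odd $k$, and by 6 for even $k$. So it suffices to treat $\tau=5,7$ for odd $k\ge11$, and $\tau=8,10$ for even $k\ge8$. For $\tau=5$, take $e_1=1^5$ and remove C. For $\tau=7$, take $e_1=1^7$ and remove two copies of C that together cover all seven points. For $\tau=8$, take $e_1=1^8$ and remove two disjoint copies of B and one C. For $\tau=10$, take $e_1=2^5$ and remove two copies of C. The remaining valencies are, respectively,
$$(k-5)^5;\qquad (k-9)^3,(k-5)^4;\qquad (k-8)^5,(k-4)^3;\qquad (2k-10)^5.$$
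Each list can be finished with A.
- Let $r=3$. From $r_2=0$ we get $r\equiv M_2(M_2-1)\pmod{k-1}$. This rules out $k=8$, so $k\ge14$ and the heavy valencies are at least 16. If $\tau\equiv2\pmod3$, take $e_1=(1^4,\tau-4)$ and remove C. If $\tau\equiv1\pmod3$, take $e_1=(1^3,2,\tau-5)$, and remove two copies of C and one copy of A on the first three points. All valencies are now multiples of 3. If the remaining size is odd, remove three copies of A on heavy points. Finish with B.

*The case $k=5$.* Here $n\equiv2\pmod3$, and $r\in\{0,2\}$ by (6). So $3\mid m$ exactly when $\tau\equiv r\pmod3$. By the preceding cases, the only values still in doubt are $(r,\tau)=(0,7),(2,6),(2,9)$. The last is feasible: take $e_1=(4,1^5)$, remove F and finish with A.

In the other two cases, the system left on the heavy points would have size $\mu\equiv2\pmod3$ and $\mu\le18$. Its total weight is also $\mu$. Let $\sigma'$ denote its valencies, which are even, and let $e[T]$ count its edges inside a triple $T$. By inclusion and exclusion, the weight of $T$ plus the weights of the triples disjoint from $T$ equals
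$$\mu-\tfrac32\sum_{x\in T}\sigma'(x)+3e[T]\equiv2\pmod 3.$$
On six or fewer points, summing over the ten complementary pairs of triples gives $\mu\ge20$, a contradiction.

This leaves $(r,\tau)=(0,7)$ with seven points of valency 4. The formula then gives $e[T]\ge2$ for every $T$. There are only 14 edges, so two points are nonadjacent. Their valencies must sum to at least $5\cdot2=10$, which is impossible.

So $(r_1,r_0)=(0,2)$ and $(2,1)$ require $e_0=2$. This value suffices, since then $\tau=12$ or $11$, and $3\mid m$. These two cases are $n\equiv38,53$ and $n\equiv44,59\pmod{60}$, respectively. ∎

## 6. New values for $C(n,k,k-1)$

**Corollary 3.** *For large even $n$, $C(n,5,4)$ equals $L+2$ if $n\equiv44\pmod{60}$, equals $L+1$ if $n\equiv20,32,38\pmod{60}$, and equals $L$ otherwise.*

**Proof.** Here $r_3=1$. If $n\equiv0,4\pmod6$, then $r_2=1$ and $r_1$ is odd, so Corollary 1 applies.

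If $n\equiv2\pmod6$, then $r_2=0$. By Lemma 3, every bounded nonnegative solution $e_0,\dots,e_3$ extends to $e_4$. So the analysis of $k=5$ in Theorem 2 applies unchanged. We have $r_1=0$ for $n\equiv2\pmod{12}$, and $r_1=2$ for $n\equiv8\pmod{12}$. Also
$$r_0\equiv n\big((n-1)(n-2)^2+r_1\big)\pmod5.$$
For $n\equiv2,14,26,38,50\pmod{60}$ this gives $r_0=0,3,0,1,0$. For $n\equiv8,20,32,44,56\pmod{60}$ it gives $r_0=2,0,4,1,2$. The result follows. ∎

Some restriction on $n$ is necessary: $C(10,5,4)=51$ by [1], whereas $L=50$.

If $n-k+1$ has no prime factor up to $k$, all remainders for $C(n,k,k-1)$ vanish. Our last result shows that a single prime factor can make the error as large as Corollary 1 allows.

**Theorem 3.** *Fix $k$ and a prime $p$ with $5\le p\le k$. For large $n$ such that $p$ is the least prime factor of $n-k+1$,*
$$C(n,k,k-1)-L=\Theta(n^{k-p}).$$

**Proof.** Put $h=n-k+1$ and $j=k-p$. For $1\le i<p$ the number
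$$\frac1h\binom{h+i-1}{i}=\frac1i\binom{h+i-1}{i-1}$$
is an integer, because $h$ and $i$ are coprime. It follows that this number is $M_{k-i}$, and that $r_l=0$ for $l>j$. Corollary 1 now gives the upper bound. Also $(n-j)M_{j+1}=\binom{h+p-1}{p-1}\equiv1\pmod p$, so $r_j=p-1$.

Suppose that in some covering $e_j(J)=0$. Then $\sum_xe_{j+1}(J\cup\{x\})=p-1$. For $l>j$, the function $e_l$ is proportional to the function of $l$-degrees of $e_t$. So $e_t(T)>0$ for some $t$-set $T\supseteq J$, and each of the $p-1$ points of $T\setminus J$ contributes to the sum. Hence each contributes exactly 1, and $T$ is the only such set.

Therefore $e_{j+2}(J\cup\{x,y\})$ has a common value for all pairs $x,y\in T\setminus J$, and vanishes for other pairs. Equation (3) at $J\cup\{x\}$ shows that this value is $(p-1)/(p-2)$, which is not an integer.

So every $j$-set lies in at least $M_j+1$ blocks, and
$$C(n,k,k-1)\ge(M_j+1)\binom nj\Big/\binom kj=L+(1-o(1))\binom nj\Big/\binom kj.\qquad∎$$
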